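\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ess}{ess}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\wb}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,\mathrm{d}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Szeg\H{o} limit theorems for truncated Toeplitz operators]
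{Short proofs of the Szeg\H{o} Limit Theorems for Truncated Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of two theorems of Miheisi and O'Loughlin on truncated
Toeplitz operators. One is their Szeg\H{o} Limit Theorem, and the other is their
criterion for the validity of the Strouse--Timotin--Zarrabi trace formula. Both
trace formulas come from integrating a single pointwise estimate, which expresses
that boundary reproducing kernels are approximate eigenvectors. Clark measures,
approximation by circulants and Schatten norm estimates are not needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ its boundary and $H^2\subset L^2(\T)$ the
Hardy space. The Fourier coefficients of a function $\varphi\in L^\infty(\T)$
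determine the Toeplitz matrices $T_N(\varphi)=\{\wh\varphi(j-k)\}_{j,k=0}^{N-1}$,
whose eigenvalues obey the following classical law.

\begin{theoremA}[Szeg\H{o} Limit Theorem]\label{thm:classic}
If $f$ is analytic near the closed convex hull of the essential range of
$\varphi$, then $N^{-1}\Tr f(T_N(\varphi))$ converges to the mean of
$f\circ\varphi$ over $\T$.
\end{theoremA}

Given an inner function $B$, let $P_B$ be the orthogonal projection of $L^2(\T)$
onto the \emph{model space} $K_B=H^2\ominus BH^2$. The \emph{truncated Toeplitz
operator} $T_B(\varphi)$ acts on $K_B$ by $g\mapsto P_B(\varphi g)$. The choice
$B=z^N$ gives back $T_N(\varphi)$.

Several authors have replaced $z^N$ by other finite Blaschke products. Barusseau
\cite{Bar} considered the powers of a fixed product, B\"ottcher \cite{Bot} obtained
determinant asymptotics, and Strouse, Timotin and Zarrabi \cite{STZ} found a
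weighted trace formula for zero sequences that violate the Blaschke condition.
Miheisi and O'Loughlin \cite{MO} then proved an unweighted formula for arbitrary
zero sequences, and determined exactly when the weighted one holds. Their proofs
compare $T_B(\varphi)$ with functions of Clark unitary operators, and depend on the
theory of Clark measures, in particular on Aleksandrov's disintegration theorem.

We reprove both results of \cite{MO} in full, starting only from the formula for
the reproducing kernel of a finite dimensional model space. There are three
simplifications.
\begin{enumerate}[topsep=2pt, itemsep=3pt]
\item
The weighted and unweighted formulas follow from the same pointwise estimate.
This replaces both the Hilbert--Schmidt approximation by circulants and the trace
norm estimates in \cite[Lemmas 4.2--4.4]{MO}.
\item
The necessity of the criterion for the weighted formula, which is the longest
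argument in \cite{MO}, becomes one application of Bessel's inequality.
\item
The condition on Clark operators is handled by the fact that Lipschitz maps
preserve null sets. Blaschke and non-Blaschke sequences are treated together, so
the theorem of \cite{STZ} is no longer an input.
\end{enumerate}
The results are stated as Theorems \ref{thm:SLT} and \ref{thm:angular}.

Some of the ingredients have a history. From \cite[\S4]{MO} we keep the use of the
squared reproducing kernel as a Fej\'er kernel, the approximation by Lipschitz
symbols, and the treatment of $f$ by Cauchy's formula and Weierstrass' theorem.
Fej\'er-type results for rational bases appear earlier in \cite{NHG}. The view of
normalized kernels as approximate eigenvectors is familiar from the Nevai condition
for orthogonal polynomials \cite{BLS}. Camper and Mitkovski \cite{CM} also derive
Szeg\H{o} theorems from the localization of kernels, by means of Berezin--Lieb
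inequalities. They assume real symbols, a reference measure that is fixed up to
scaling and, for weighted traces, a commuting weight, so their theorems do not cover
those below. Finally, the test functions in our necessity argument are the ones
that show the sharpness of the F{\o}lner condition in \cite[\S2.3]{NP}.

\subsection{Notation}
We adopt the following conventions.
\begin{enumerate}[label=\arabic*.]
\item
We write $m$ for Lebesgue measure on $\T$ with $m(\T)=1$. In integrals over $\T$,
the symbols $\mathrm{d}\zeta$ and $\mathrm{d}\eta$ refer to $m$.
\item
The inner product and norm of $L^2(\T)$ are $(\cdot,\cdot)$ and $\norm{\cdot}$.
The latter also denotes the operator norm. The coordinate function is $z$.
\item
The closed convex hull of the essential range of $\varphi$ is
$\conv\calR(\varphi)$.
\item
A function $f$ is \emph{admissible} for $\varphi\in L^\infty(\T)$ if it is analytic
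on a neighbourhood of $\conv\calR(\varphi)$, or if $\varphi$ is real-valued and $f$
is continuous on $[\ess\inf\varphi,\ess\sup\varphi]$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}

As in \cite{MO}, fix a sequence $\Lambda=\{\lambda_j\}_{j\geq0}$ in $\D$ with
$\lambda_0=0$, and for $N\geq1$ put
$$
B_N=\prod_{j=0}^{N-1}b_j,
\qquad
b_j=\frac{\wb{\lambda_j}}{|\lambda_j|}\,\frac{z-\lambda_j}{1-\wb{\lambda_j}z},
$$
where $b_j=z$ if $\lambda_j=0$. Logarithmic differentiation gives
\begin{equation}\label{eq:derivative}
|B_N'(\zeta)|=\frac{\zeta B_N'(\zeta)}{B_N(\zeta)}
=\sum_{j=0}^{N-1}\frac{1-|\lambda_j|^2}{|\zeta-\lambda_j|^2},
\qquad \zeta\in\T.
\end{equation}
These sums increase with $N$. Let $\calE$ be the set of $\zeta\in\T$ at which they
stay bounded.

\subsection{Szeg\H{o} Limit Theorem for truncated Toeplitz operators}

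Each term in \eqref{eq:derivative} is a Poisson kernel, so
$$
\dm\nu_N(\zeta)=\frac1N|B_N'(\zeta)|\dm\zeta
$$
is a probability measure. Denote by $\calX_\Lambda$ the space of functions that can
be approximated by continuous ones in the norm
$\norm{u}_\Lambda=\sup_N\norm{u}_{L^2(\nu_N)}$.

\begin{theorem}[Miheisi--O'Loughlin]\label{thm:SLT}
If $\varphi\in L^\infty(\T)\cap\calX_\Lambda$ and $f$ is admissible for $\varphi$,
then
$$
\frac1N\Tr f(T_{B_N}(\varphi))-\int_\T f\circ\varphi\dm\nu_N\longrightarrow0
\quad\text{as } N\to\infty.
$$
\end{theorem}

When all the $\lambda_j$ vanish we have $\nu_N=m$ and $\calX_\Lambda=L^2(\T)$, and
this is Theorem \ref{thm:classic}.

\subsection{The Theorem of Strouse--Timotin--Zarrabi}

The weight in the second formula is the function $\beta_N=1/|B_N'|$ on $\T$.

\begin{theoremA}[Strouse--Timotin--Zarrabi]\label{thm:STZ}
If $\sum(1-|\lambda_j|)=\infty$, then
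\begin{equation}\label{eq:STZ}
\lim_{N\to\infty}\Tr\bigl[T_{B_N}(\beta_N)f(T_{B_N}(\varphi))\bigr]
=\int_\T f\circ\varphi\dm m
\end{equation}
whenever $\varphi\in C(\T)$ and $f$ is admissible for $\varphi$.
\end{theoremA}

The next theorem identifies all sequences with this property. It involves the Clark
unitary operators $U_\alpha^{B_N}$, which are recalled in \S\ref{subsec:Clark}.

\begin{theorem}[Miheisi--O'Loughlin]\label{thm:angular}
Each of the following conditions implies the other two:
\begin{enumerate}[label=(\alph*), itemsep=4pt]
\item\label{cond-a}
$\norm{\beta_N(U_\alpha^{B_N})}\to0$ for almost all $\alpha\in\T$;
\item\label{cond-b}
$m(\calE)=0$;
\item\label{cond-c}
\eqref{eq:STZ} is true whenever $\varphi\in C(\T)$ and $f$ is analytic on a
neighbourhood of $\conv\calR(\varphi)$.
\end{enumerate}
Under these conditions, \eqref{eq:STZ} is true for all $\varphi\in C(\T)$ and all
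admissible $f$.
\end{theorem}

\begin{remark}
The $j$th term in \eqref{eq:derivative} is at least $(1-|\lambda_j|)/2$. Hence
$\calE$ is empty under the hypothesis of Theorem \ref{thm:STZ}, and that theorem
follows from Theorem \ref{thm:angular}. Neither Theorem \ref{thm:classic} nor
Theorem \ref{thm:STZ} is used below.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Everything in this section is standard; see \cite[Chapters 5 and 11]{GMR}.

\subsection{Model spaces}

The space $K_{B_N}$ has dimension $N$ and consists of rational functions without
poles in $\wb\D$. For $\zeta\in\T$ and $g\in K_{B_N}$ we have
$g(\zeta)=(g,k_\zeta)$, where
\begin{equation}\label{eq:kernel}
k_\zeta=\frac{1-\wb{B_N(\zeta)}B_N}{1-\wb\zeta z}\in K_{B_N},
\qquad
\norm{k_\zeta}^2=k_\zeta(\zeta)=|B_N'(\zeta)|.
\end{equation}
We suppress the dependence of $k_\zeta$ on $N$, and write
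$\wh k_\zeta=k_\zeta/\norm{k_\zeta}$. By \eqref{eq:kernel},
\begin{equation}\label{eq:quotient}
|\eta-\zeta|\,|k_\zeta(\eta)|=|B_N(\eta)-B_N(\zeta)|,\qquad \zeta,\eta\in\T.
\end{equation}
Since $B_N(0)=0$, the function $B_N$ is orthogonal to the constants, and therefore
\begin{equation}\label{eq:moment}
\int_\T|\eta-\zeta|^2|k_\zeta(\eta)|^2\dm\eta=2.
\end{equation}

Let $A$ be an operator on $K_{B_N}$, and let $\{e_j\}$ be any orthonormal basis of
this space. Then $k_\zeta=\sum_j\wb{e_j(\zeta)}e_j$, so
$(Ak_\zeta,k_\zeta)=\sum_j(Ae_j)(\zeta)\wb{e_j(\zeta)}$. Integrating this against
$w\in C(\T)$ gives
\begin{equation}\label{eq:trace}
\Tr\bigl[T_{B_N}(w)A\bigr]=\sum_j(wAe_j,e_j)
=\int_\T w(\zeta)\,(Ak_\zeta,k_\zeta)\dm\zeta.
\end{equation}

\subsection{Clark unitary operators}\label{subsec:Clark}

These operators are needed only to interpret condition \ref{cond-a}. For
$\alpha\in\T$ and $g\in K_{B_N}$, they are defined by
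$$
U_\alpha^{B_N}g=T_{B_N}(z)g+\alpha\,(zg,B_N)\,1.
$$
By \eqref{eq:derivative}, the equation $B_N(\zeta)=\alpha$ has $N$ distinct
solutions on $\T$. By \eqref{eq:quotient}, their kernels form an orthogonal basis of
$K_{B_N}$. For such a solution $zk_\zeta=\zeta(k_\zeta-1+\wb\alpha B_N)$, and so
$U_\alpha^{B_N}k_\zeta=\zeta(k_\zeta-1)+\zeta=\zeta k_\zeta$. Thus $U_\alpha^{B_N}$
is unitary, and
\begin{equation}\label{eq:M}
M_N(\alpha):=\norm{\beta_N(U_\alpha^{B_N})}
=\max\{\beta_N(\zeta):\ \zeta\in\T,\ B_N(\zeta)=\alpha\}.
\end{equation}
The function $M_N$ is measurable, because the sets
$\{M_N\geq t\}=B_N(\{\beta_N\geq t\})$ are compact.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs}

\subsection{Approximate eigenvectors}

For a given $\varphi\in L^\infty(\T)$, set
$$
\sigma_N(\zeta)=\norm{(\varphi-\varphi(\zeta))\,\wh k_\zeta}.
$$
When this is small, $\wh k_\zeta$ is nearly an eigenvector of $T_{B_N}(\varphi)$,
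and hence of any admissible function of that operator.

\begin{lemma}\label{lem:pointwise}
Let $f$ be admissible for $\varphi$ and let $\eps>0$. There is a constant $C$ such
that, for all $N$ and almost all $\zeta\in\T$,
\begin{equation}\label{eq:pointwise}
\bigl|\bigl(f(T_{B_N}(\varphi))\wh k_\zeta,\wh k_\zeta\bigr)-f(\varphi(\zeta))\bigr|
\leq\eps+C\sigma_N(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Write $T=T_{B_N}(\varphi)$ and $Q=\conv\calR(\varphi)$. For each unit vector
$g\in K_{B_N}$ we have $(Tg,g)=\int\varphi|g|^2\dm m\in Q$, so
$\norm{(s-T)g}\geq\dist(s,Q)$ for every complex $s$. Hence the spectrum of $T$ lies
in $Q$, and $\norm{(s-T)^{-1}}\leq1/\dist(s,Q)$ for $s\notin Q$.

If $f$ is analytic, fix a contour $\Gamma$ surrounding $Q$, on and inside which $f$
is analytic. For $t\in Q$, Cauchy's formula gives
$$
f(T)-f(t)=\left[\frac1{2\pi i}\oint_\Gamma\frac{f(s)}{s-t}\,(s-T)^{-1}\dm s\right](T-t).
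$$
The operator in brackets is bounded uniformly in $N$ and $t$. So there is a
constant $C$ such that, for all $N$, all $t\in Q$ and all unit vectors
$g\in K_{B_N}$,
\begin{equation}\label{eq:calculus}
\norm{(f(T)-f(t))g}\leq\eps+C\norm{(T-t)g},
\end{equation}
and in this case the term $\eps$ can be omitted. If $\varphi$ is real and $f$ is
continuous, apply the analytic case to a polynomial $p$ with $|f-p|\leq\eps/2$ on
$Q$. As $T$ is self-adjoint, $\norm{f(T)-p(T)}\leq\eps/2$, and \eqref{eq:calculus}
follows again.

Now take $g=\wh k_\zeta$ and $t=\varphi(\zeta)$, which lies in $Q$ for almost all
$\zeta$. The vector $(T-t)g=P_{B_N}((\varphi-t)g)$ has norm at most
$\sigma_N(\zeta)$, so \eqref{eq:calculus} implies \eqref{eq:pointwise}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SLT}}

\begin{proof}
With $w=1/N$, formula \eqref{eq:trace} reads
$N^{-1}\Tr A=\int(A\wh k_\zeta,\wh k_\zeta)\dm\nu_N(\zeta)$. Integrating
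\eqref{eq:pointwise} against the probability measure $\nu_N$, we see that it is
enough to prove $\int\sigma_N^2\dm\nu_N\to0$.

Write $\varphi=\psi+u$, where $\psi$ is Lipschitz with constant $L$. Then
\begin{align*}
\int_\T\sigma_N^2\dm\nu_N
&=\frac1N\int_\T\int_\T|\varphi(\eta)-\varphi(\zeta)|^2\,|k_\zeta(\eta)|^2
\dm\eta\dm\zeta\\
&\leq\frac3N\int_\T\int_\T\bigl(|u(\zeta)|^2+|u(\eta)|^2+L^2|\eta-\zeta|^2\bigr)
|k_\zeta(\eta)|^2\dm\eta\dm\zeta\\
&=6\norm{u}_{L^2(\nu_N)}^2+\frac{6L^2}{N},
\end{align*}
by \eqref{eq:kernel}, the symmetry $|k_\zeta(\eta)|=|k_\eta(\zeta)|$ and
\eqref{eq:moment}. The upper limit of the left side is therefore at most
$6\norm{u}_\Lambda^2$. This can be made arbitrarily small, because
$\varphi\in\calX_\Lambda$ and every continuous function is a uniform limit of
Lipschitz functions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:angular}}

\begin{proof}
The functions $\beta_N$ decrease from $\beta_1=1$ to a limit that is positive
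exactly on $\calE$. By dominated convergence, \ref{cond-b} is equivalent to
\begin{equation}\label{eq:beta}
\int_\T\beta_N\dm m\longrightarrow0.
\end{equation}

\medskip
\ref{cond-a}$\Longrightarrow$\ref{cond-b}.
The map $B_N:\T\to\T$ preserves $m$, since $\int B_N^n\dm m=0$ for all integers
$n\neq0$. By \eqref{eq:M}, $\beta_N\leq M_N\circ B_N$ and $M_N\leq1$. Hence
$\int\beta_N\dm m\leq\int M_N\dm m$, and the right side tends to zero by dominated
convergence.

\medskip
\ref{cond-b}$\Longrightarrow$\ref{cond-a}.
For $\zeta\in\T$ we can write $b_j(\zeta)=(\omega-r)/(1-r\omega)$, where
$r=|\lambda_j|$, $|\omega|=1$ and $|1-r\omega|=|\zeta-\lambda_j|\leq2$. This gives
the familiar estimate
$$
|1+b_j(\zeta)|=\frac{(1-r)|1+\omega|}{|1-r\omega|}
\leq4\,\frac{1-|\lambda_j|^2}{|\zeta-\lambda_j|^2}.
$$
The right side is summable for $\zeta\in\calE$, so the limit
$B(\zeta)=\lim_N(-1)^NB_N(\zeta)$ exists on $\calE$.

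Fix $R\in\N$. The compact sets $F_N=\{\zeta\in\T:|B_N'(\zeta)|\leq R\}$ decrease to
a set $F\subset\calE$. Since
$|k_\zeta(\eta)|\leq\norm{k_\zeta}\norm{k_\eta}$, \eqref{eq:quotient} shows that
\begin{equation}\label{eq:lipschitz}
|B_N(\eta)-B_N(\zeta)|\leq R\,|\eta-\zeta|,\qquad\zeta,\eta\in F_N.
\end{equation}
Thus $B$ is Lipschitz on the null set $F$, and consequently $m(B(F))=0$.

Suppose that $M_N(\alpha)\geq1/R$ for infinitely many $N$. For these $N$, choose
$\zeta_N\in F_N$ with $B_N(\zeta_N)=\alpha$. As in \cite{MO}, pass to a subsequence
along which $\zeta_N$ converges. Its limit $\zeta$ lies in every $F_n$, and so in
$F$. Along this subsequence \eqref{eq:lipschitz} gives
$|B_N(\zeta)-\alpha|\leq R|\zeta-\zeta_N|\to0$, whence $\alpha=\pm B(\zeta)$. Such
$\alpha$ therefore form a null set. Taking the union over $R\in\N$ proves
\ref{cond-a}.

\medskip
\ref{cond-b}$\Longrightarrow$\ref{cond-c}.
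Let $\varphi\in C(\T)$. We allow $f$ to be any admissible function, which will also
prove the last assertion of the theorem. With $w=\beta_N$, formula \eqref{eq:trace}
reads $\Tr[T_{B_N}(\beta_N)A]=\int(A\wh k_\zeta,\wh k_\zeta)\dm\zeta$. Integrating
\eqref{eq:pointwise} against $m$, we see that it is enough to prove
$\int\sigma_N^2\dm m\to0$.

Given $\delta>0$, uniform continuity provides $C_\delta$ such that
$|\varphi(\eta)-\varphi(\zeta)|^2\leq\delta+C_\delta|\eta-\zeta|^2$ for all
$\zeta,\eta\in\T$. Then $\sigma_N^2\leq\delta+2C_\delta\beta_N$ by
\eqref{eq:moment}. Since $\delta$ is arbitrary, the claim follows from
\eqref{eq:beta}.

\medskip
\ref{cond-c}$\Longrightarrow$\ref{cond-b}.
Take $\varphi=z+\wb z$. The unit vector $\wb z$ is orthogonal to $K_{B_N}$, and
$(\varphi k_\zeta,\wb z)=k_\zeta(0)=1$. As $\varphi$ is real, Bessel's inequality
gives
$$
\bigl([T_{B_N}(\varphi^2)-T_{B_N}(\varphi)^2]k_\zeta,k_\zeta\bigr)
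=\norm{\varphi k_\zeta}^2-\norm{P_{B_N}(\varphi k_\zeta)}^2\geq1.
$$
Hence, by \eqref{eq:trace},
$$
\int_\T\beta_N\dm m\leq
\Tr\bigl[T_{B_N}(\beta_N)T_{B_N}(\varphi^2)\bigr]
-\Tr\bigl[T_{B_N}(\beta_N)T_{B_N}(\varphi)^2\bigr].
$$
Apply \ref{cond-c} to the symbol $\varphi^2$ with $f(x)=x$, and to the symbol
$\varphi$ with $f(x)=x^2$. Both traces converge to $\int\varphi^2\dm m$, and
\eqref{eq:beta} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
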